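# Time averaged patterns of a large aperture laser at arbitrary pumping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive from the full Maxwell-Bloch equations the order that appears in broad area lasers under time integration. When the field and the inversion relax slowly compared with the transverse mode spacing, every seeded solution averages to the same pattern, which is fixed by a concave variational problem. For a long rectangular aperture we solve this problem exactly at any pump level. The average consists of rolls parallel to the walls, while the snapshots have at least the contrast of speckle. Averages over time and over shots coincide.

---

Extended systems that are disordered at every instant often have an ordered time average, whose geometry is set by the walls. This was seen in surface waves and in rotating convection [1,2], and reproduced numerically with the Kuramoto-Sivashinsky equation [3].

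For lasers the effect was anticipated from the Maxwell-Bloch equations [4], and then resolved in time by Encinas-Sanz, Leyva and Guerra [5]. Their CO$_2$ laser, far above threshold, gave irregular snapshots. Adding these over one pulse or over many shots produced the same rolls, parallel to the electrodes. They reproduced the effect numerically and estimated the size of the rolls by linear stability analysis. Later experiments followed the onset of the disorder [6,7]. To our knowledge, however, the averaged pattern has not been derived, nor has it been shown to be independent of the shot.

The closest analytic work concerns multimode lasing with spatial hole burning. The rate equations of Tang, Statz and deMars [8], the studies of their steady states and stability [9,10], and steady-state ab initio laser theory [11,12] assume that the inversion does not follow the mode beats. This is expected for well separated modes [13]. The rigorous averaging results that we know treat a single mode [14] or a bounded time interval [15].

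In this Letter we prove, for well separated modes and for all later times, that a unique averaged pattern emerges from the full equations. We then calculate it, with no expansion about threshold and with all the harmonics of the inversion retained.

We measure time in units of $1/\gamma_\perp$ and write the equations of Ref. [5] in the frame of the atomic line:

$$\partial_tE=-iAE+\varepsilon(P-E),\qquad A=-d\,\triangle-\Omega, \tag{1}$$

$$\partial_tP=NE-P, \tag{2}$$

$$\partial_tN=\varepsilon\gamma\,[\,Q-N-\mathrm{Re}(E^*P)\,]. \tag{3}$$

Here $\varepsilon=\kappa/\gamma_\perp$, $\gamma=\gamma_\parallel/\kappa$, $\Omega=(1+\varepsilon)\delta$ is the detuning, and $d>0$ is the diffraction coefficient. Our $E$, $P$, $N$ are $Ee^{i\delta t}$, $-QPe^{i\delta t}$, $QD$ in the notation of Ref. [5]. The pump $Q(\mathbf x)>0$ is stationary and Lipschitz. The aperture is a bounded plane domain, smooth or convex, with $E=0$ on its boundary. We take the class B limit $\varepsilon\to0$, with the other parameters fixed.

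Let $\langle\cdot\rangle$ be the mean over the aperture and $\|\cdot\|$ the root mean square. The real modes $\varphi_j$ satisfy $-\triangle\varphi_j=k_j^2\varphi_j$ and $\|\varphi_j\|=1$. We put $\omega_j=dk_j^2-\Omega$ and $\ell_j=1+\omega_j^2$. We assume that the $k_j$ are distinct and that the functions $\varphi_j^2$ are linearly independent. This holds for a generic smooth aperture [16], and for any rectangle whose squared aspect ratio is irrational.

For weights $w_j\ge0$ define

$$\Phi(w)=\langle Q\ln(1+S)\rangle-\sum_j\ell_jw_j,\qquad S=\sum_jw_j\varphi_j^2 . \tag{4}$$

Modes with $\ell_j\ge\max Q$ can only lower $\Phi$. In the finitely many remaining weights, $\Phi$ is strictly concave and tends to $-\infty$ at infinity. Hence it has a unique maximizer $\bar w$. With $\bar N=Q/(1+\bar S)$, this maximizer is characterized by

$$g_j:=\ell_j-\langle\bar N\varphi_j^2\rangle\ge0,\qquad g_j\bar w_j=0 . \tag{5}$$

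We call $\Lambda=\{j:\bar w_j>0\}$ the lasing set, and write $I_j=\ell_j\bar w_j$ and $\bar I=\sum_jI_j\varphi_j^2$. We state four results before proving them.

**(A)** Take a set of initial data $(E,P,N)$ that is bounded in $(H^2\cap H^1_0)\times C^{1/2}\times C^{1/2}$, with $|\langle E\varphi_j\rangle|$ bounded away from zero for $j\in\Lambda$. For every $\eta>0$ there are $\varepsilon_0,\tau_0>0$ such that, for all these data, all $\varepsilon<\varepsilon_0$ and all $t\ge\tau_0/\varepsilon$,

$$\Big|E-\sum_{j\in\Lambda}\sqrt{I_j}\,e^{i\vartheta_j(t)}\varphi_j\Big|+|N-\bar N|\le\eta \tag{6}$$

throughout the aperture, where $\dot\vartheta_j=-\omega_j+O(\varepsilon)$. Moreover, for any exposure time $T$,

$$\Big|\frac1T\int_t^{t+T}|E|^2\,dt'-\bar I\Big|\le\eta+\frac CT . \tag{7}$$

Some seed is necessary, since in a symmetric laser an even initial state never excites an odd mode.

Now let the pump be uniform, $Q>1$. Let the aperture be $0<x<X$, $0<y<W$, with $(X/W)^2$ irrational. For $\Omega>0$ put $k_0=\sqrt{\Omega/d}$, $\nu=k_0W/\pi$ and $n=\lfloor\nu\rfloor$, and suppose $n\ge1$. Define $\theta=2\pi y/W$ and

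$$\chi_m=\Omega^2\,[\max(m^2/\nu^2-1,\,0)]^2,\qquad m\in\mathbb Z .$$

**(B)** There is exactly one pair, consisting of a number $\beta$ and a finitely supported sequence $a_1,a_2,\dots$ with $\sum a_m<1$, that satisfies

$$a_m=\max(f_m,0),\qquad f_m=\beta-\chi_m+\sum_ka_k\chi_{m-k}, \tag{8}$$

$$Q\Big(1-\sum_ka_k\Big)^2=1+\beta+\sum_ka_k\chi_k . \tag{9}$$

The positive terms are $a_1,\dots,a_M$ for some $M\ge n$, so these are $M$ linear equations and one quadratic equation. Set $h(z)=1-\sum a_mz^m$ and

$$u_m=\frac{2}{h(1)^2}\Big(a_m-\sum_ka_ka_{k+m}\Big). \tag{10}$$

As $X\to\infty$, at least a constant times $X^{2/3}$ modes lase, and $\bar I$ tends to

$$I_\infty(y)=\sum_{m=1}^M(1+\chi_m)\,u_m\,(1-\cos m\theta). \tag{11}$$

At each $y$, the root mean square error over $x$ is $O(X^{-1/3})$.

**(C)** Let $\beta_n$ be the root in $(0,1/n)$ of $Q(1-n\beta)^2=1+\beta$. Then $M=n$ if and only if $\chi_{n+1}\ge\beta_n$. In that case

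$$I_\infty=Q-1-\frac{Q\beta_n}{1+\beta_n}\left[\frac{\sin[(2n+1)\pi y/W]}{\sin(\pi y/W)}-\beta_n\frac{\sin^2(n\pi y/W)}{\sin^2(\pi y/W)}\right], \tag{12}$$

and this pattern has exactly $n$ bright rolls. Whether or not $M=n$, as $W\to\infty$ at fixed $Q,\Omega,d$,

$$I_\infty=Q-1-2\sqrt Q\,(\sqrt Q-1)\frac{\sin2k_0y}{2k_0y}+(\sqrt Q-1)^2\Big(\frac{\sin k_0y}{k_0y}\Big)^2+O(n^{-1/2}), \tag{13}$$

uniformly for $0\le y\le W/2$.

**(D)** In this rectangle, take any solution covered by (A) and fix $y$. The mean square of $|E|^2-\bar I$, over $x$ and over the exposure, is at least

$$I_\infty(y)^2-O(X^{-1/3})-C_X(\eta+1/T). \tag{14}$$

Suppose further that the initial mode phases are independent and uniform, the remaining data being fixed. Let $\varepsilon\to0$ at fixed $\varepsilon t$, and then $\varepsilon t\to\infty$. The mean intensity over shots then tends to $\bar I$. If subsequently $X\to\infty$, the field at any finite set of points is asymptotically circular Gaussian.

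The proof of (A) starts from bounds that are uniform in $t$ and $\varepsilon$. Related estimates for a ring laser are given in Ref. [17]. Put $b=\varepsilon\gamma$ and assume $\varepsilon,b\le1$. Equations (1)-(3) give

$$\partial_t\big(b|P|^2+N^2\big)\le b\,\big(Q^2-b|P|^2-N^2\big),$$

$$\frac{d}{dt}\Big(\tfrac12\|E\|^2+\gamma^{-1}\langle N\rangle\Big)=\varepsilon\big(\langle Q-N\rangle-\|E\|^2\big).$$

The first relation bounds $|N|$ pointwise, and the second then bounds $\|E\|$. Equation (2) bounds $\|P\|$ and $\|\partial_tP\|$. Differentiating (1) in time, and using that $A$ is self-adjoint, we get

$$\|\partial_tE(t)\|\le\|\partial_tE(0)\|+\sup_t\|\partial_tP\|.$$

Thus $\|AE\|$ is bounded. It follows that $E$ is bounded in $H^2\subset C^{1/2}$, and that $P$ is bounded pointwise.

Next compare two solutions of (2) and (3), and set $Y=b|P_1-P_2|^2+(N_1-N_2)^2$. The terms containing $E_2$ as a factor cancel, which leaves

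$$\partial_tY\le-bY+b\big[(N_1^2+2|P_1|^2)\,|E_1-E_2|^2+2(Q_1-Q_2)^2\big]. \tag{15}$$

Applied to two points of the aperture, (15) bounds $N$ in $C^{1/2}$. Applied at fixed $\varepsilon$ to two prescribed fields, it shows that the map $E\mapsto P$ is globally Lipschitz in $L^2$. Picard iteration in (1) therefore gives a unique global solution.

Write $E=\sum c_je^{-i\omega_jt}\varphi_j$. The bounds confine $(c,N)$ to a fixed compact subset $K$ of the square summable sequences times the continuous functions. Agmon's inequality, $\sup|F|\le C\|F\|^{1/2}\|\triangle F\|^{1/2}$, applied to $F=\sum_{j>J}\pm|c_j|\varphi_j$, gives on $K$

$$\sum_{j>J}|c_j|\,|\varphi_j(\mathbf x)|\le C/k_J . \tag{16}$$

We can now average. By (3) and the equation $\dot c_j=\varepsilon(e^{i\omega_jt}\langle P\varphi_j\rangle-c_j)$, both $c$ and $N$ are uniformly Lipschitz in the slow time $\tau=\varepsilon t$. Consider any sequence of solutions with $\varepsilon\to0$, observed from arbitrary starting times. By the Arzelà-Ascoli theorem, a subsequence converges uniformly on bounded $\tau$ intervals. To identify the limit, integrate (2):

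$$P=N\sum_{j\le J}\frac{c_je^{-i\omega_jt}\varphi_j}{1-i\omega_j}+O(e^{-t})+O_J(\varepsilon)+O(1/k_J).$$

Insert this in the integrated equations for $c_j$ and $N$. A term containing $e^{i(\omega_j-\omega_l)t}$ with $j\ne l$ contributes $O_J(\varepsilon)$ after integration by parts. Letting $\varepsilon\to0$ and then $J\to\infty$, we find that every limit obeys

$$\frac{dc_j}{d\tau}=\Big[\frac{\langle N\varphi_j^2\rangle}{1-i\omega_j}-1\Big]c_j,\qquad \frac{\partial N}{\partial\tau}=\gamma\,[\,Q-N(1+S)\,], \tag{17}$$

where $S$ is given by (4) with $w_j=|c_j|^2/\ell_j$. These are the rate equations of Ref. [8], written for transverse modes. Their right sides are Lipschitz on $K$, because $\varphi_j^2/\ell_j$ is uniformly bounded by Agmon's inequality.

Since $S$ is bounded on $K$, there are $\tau_1,N_0>0$ such that every solution of (17) in $K$ has $N\ge2N_0$ for $\tau\ge\tau_1$. By the convergence just proved, the full system has $N\ge N_0$ for all $t\ge\tau_1/\varepsilon$ when $\varepsilon$ is small.

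In this region we use a Lyapunov function of the Volterra type, familiar from competition models [18]:

$$V=\frac12\sum_j\ell_j\Big(w_j-\bar w_j-\bar w_j\ln\frac{w_j}{\bar w_j}\Big)+\frac1\gamma\Big\langle N-\bar N-\bar N\ln\frac N{\bar N}\Big\rangle .$$

The logarithm is omitted for $j\notin\Lambda$. Along (17), the two parts of $V$ have derivatives

$$\langle(S-\bar S)(N-\bar N)\rangle-\sum_jg_jw_j\qquad\text{and}\qquad\big\langle(N-\bar N)\,(Q/N-Q/\bar N-S+\bar S)\big\rangle .$$

Their sum is

$$\frac{dV}{d\tau}=-\sum_jg_jw_j-\Big\langle\frac{Q\,(N-\bar N)^2}{N\bar N}\Big\rangle\le0 . \tag{18}$$

If $V$ is constant on an interval, then $N=\bar N$ there, so $S=\bar S$ by (17). Also, only the finitely many modes with $g_j=0$ are present. Linear independence gives $w=\bar w$, and hence $V=0$.

Given $V_0>v>0$, there is therefore a time $\tau_2$ within which every solution of (17) in this region passes from $V\le V_0$ to $V\le v/2$. Otherwise we could find unit time intervals with $V>v/2$ on which the decrease of $V$ tends to zero. By compactness they would converge to a solution with $V$ constant and positive.

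We transfer this to the full system by the usual iteration of averaging theory [19]. In (17) the seeds decay at most exponentially. Thus $V\le V_0$ at $t=\tau_1/\varepsilon$ for small $\varepsilon$, with one $V_0$ for all our data. For small $\varepsilon$, whenever $V(t)\le V_0$ and $t\ge\tau_1/\varepsilon$, we have

$$V(t+\tau_2/\varepsilon)\le v,\qquad V(t')\le V(t)+v\quad\text{for }t\le t'\le t+\tau_2/\varepsilon .$$

Indeed, a sequence of counterexamples would converge to a solution of (17) that violates (18) or the choice of $\tau_2$. By induction, $V\le2v$ for all $t\ge(\tau_1+\tau_2)/\varepsilon$.

Since $K$ is compact and $V$ vanishes only at $(\bar w,\bar N)$, taking $v$ small and using (16) gives (6). The lasing amplitudes stay away from zero, so their phases obey $\dot\vartheta_j=-\omega_j+O(\varepsilon)$. Each of the finitely many cross terms in the squared modulus of the sum in (6) averages to $O(\varepsilon+1/T)$. After decreasing the tolerance in (6) and $\varepsilon_0$, this gives (7) and completes (A).

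We turn to the rectangle. Its modes carry two indices $p,m\ge1$, with

$$\varphi_{pm}^2=[1-\cos(2\pi px/X)]\,(1-\cos m\theta),\qquad \ell_{pm}\ge1+\chi_m .$$

By (5), only the values of $m$ with $1+\chi_m<Q$ can lase, and their number does not depend on $X$. Also $\sum I_j=\langle\bar N\bar S\rangle\le Q$, so $\bar S\le4Q$. We compare $\Phi$ with

$$\Psi(u)=\langle Q\ln(1+s)\rangle-\sum_m(1+\chi_m)u_m,\qquad s=\sum_mu_m(1-\cos m\theta).$$

This has a unique maximizer $\bar u\ge0$, which is nonzero because $Q>1$ and $\chi_1=0$.

Put $u_m=\sum_p\bar w_{pm}$, so that $s$ is the mean of $\bar S$ over $x$. Orthogonality gives $\|\bar S-s\|^2\ge\frac12\sum\bar w_{pm}^2$. Since the logarithm is uniformly concave on bounded intervals, there is $c_0>0$ with

$$\Phi(\bar w)\le\Psi(\bar u)-c_0|u-\bar u|^2-c_0\sum\bar w_{pm}^2-\sum(\ell_{pm}-1-\chi_m)\,\bar w_{pm}. \tag{19}$$

For a lower bound, divide each $\bar u_m$ equally among the $J$ positive integers $p$ nearest to $(X/W)\sqrt{\max(\nu^2-m^2,0)}$. For these trial weights, $\|S-s\|^2=O(1/J)$ and $\ell_{pm}-1-\chi_m=O(J^2/X^2)$. Taking $J\simeq X^{2/3}$ gives $\Phi(\bar w)\ge\Psi(\bar u)-CX^{-2/3}$.

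Thus each subtracted term in (19) is $O(X^{-2/3})$. These three terms control, respectively, the errors due to the total weight of each $m$, to the dependence on $x$, and to the replacement of $\ell_{pm}$ by $1+\chi_m$. This proves (11) and its error bound, with $\bar u$ in place of $u$. The number of lasing modes is at least $(\sum\bar w)^2/\sum\bar w^2$, which gives the $X^{2/3}$ bound.

It remains to find $\bar u$. We adapt the spectral factorization used for Bernstein-Szegő weights and in linear prediction [20]. The new difficulty is that the set of lasing $m$ is unknown.

Let $M$ be the largest index with $\bar u_M>0$. Up to a constant factor, $1+s$ equals $1-\psi(\theta)$, where $\psi$ is the characteristic function of a symmetric distribution on the integers in $[-M,M]$ with total mass below one. The Wiener-Hopf factorization [21] states that $1-\psi$ is a constant times $|1-\sum_{m=1}^Ma_me^{im\theta}|^2$. Here $a_m\ge0$ is the probability that the corresponding killed random walk first enters the positive half line at $m$, and $\sum a_m<1$. Since $s(0)=0$,

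$$1+s=|h(e^{i\theta})|^2/h(1)^2, \tag{20}$$

which is equivalent to (10).

For any such $h$, put $r_m=\langle Qe^{-im\theta}/(1+s)\rangle$. Since $h$ has no zeros in the closed unit disk, $1/h^*$ contains only nonpositive harmonics and has mean one. This gives the Yule-Walker equations

$$r_m-\sum_ka_kr_{m-k}=Qh(1)^2\delta_{m0},\qquad m\ge0 .$$

For any $\beta$, define the even sequence $e_m=r_m-\beta/h(1)-\delta_{m0}+\chi_m$. The equations become

$$e_m-\sum_ka_ke_{m-k}=a_m-f_m\qquad(m\ge1), \tag{21}$$

$$e_0-\sum_ka_ke_k=Qh(1)^2-1-\beta-\sum_ka_k\chi_k . \tag{22}$$

When $e_0=0$ we have $e_m=-\partial\Psi/\partial u_m$. The conditions for the maximum are then $e_m\ge0$ and $e_mu_m=0$.

The sequence $f_m$ is nonincreasing for $m\ge1$. Indeed, $\chi$ is convex and even, so its increments $\chi'_m=\chi_{m+1}-\chi_m$ are nondecreasing, and

$$f_{m+1}-f_m=-\chi'_m+\sum_ka_k\chi'_{m-k}\le-h(1)\chi'_m\le0 .$$

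Take the maximizer, and choose $\beta$ so that $e_0=0$. We claim that $e_1=\dots=e_M=0$. If not, let $e_m>0$ be the largest of them. Then $m<M$ and $\bar u_m=0$, while (21) gives $a_m>f_m$.

Let $a_l>0$ be the largest coefficient with $l>m$. By (10), $\bar u_l>0$. Hence $e_l=0$, and (21) gives $a_l\le f_l$. On the other hand, $\bar u_m=0$ implies $a_m\le[1-h(1)]\,a_l$. Altogether,

$$a_l\le f_l\le f_m<a_m\le[1-h(1)]\,a_l ,$$

which is impossible. The claim follows.

Now (22) reduces to (9), and (21) gives $a_m=f_m$ for $m\le M$ and $f_{M+1}=-e_{M+1}\le0$. Since $f$ is nonincreasing, (8) follows.

Conversely, take any solution of (8) and (9). Its $a_m$ are nonincreasing, so (10) is positive for $m\le M$ and zero afterwards. The right sides of (21) and (22) vanish for $0\le m\le M$. Since $\sum a_k<1$, this forces $e_0=\dots=e_M=0$. Induction in (21) then gives $e_m\ge0$ for $m>M$. Thus $u=\bar u$. This determines $h$, as the factor in (20) without zeros in the disk, and then $\beta$ by (9).

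Finally, $f_M>0$ implies

$$\beta>h(1)\chi_M\ge0 . \tag{23}$$

Therefore $a_m\ge\beta>0$ for $m\le n$, so $M\ge n$ and $n\beta<1$. This completes (B).

The closed forms follow from the same equations. If $M=n$, the sums containing $\chi$ vanish in (9) and, for $m\le n+1$, in (8). Hence $a_m=\beta=\beta_n$ for $m\le n$, and $f_{n+1}=\beta_n-\chi_{n+1}$. This candidate solves (8) exactly when $\chi_{n+1}\ge\beta_n$. Summing the geometric series in (20) gives (12).

The bracket in (12) is positive at $y=kW/n$ for $k=0,\dots,n$, and negative at the $n$ midpoints. Thus there are at least $n$ maxima. A trigonometric polynomial of degree $n$ cannot have more.

In the general case, (9) gives $h(1)>Q^{-1/2}$, so (23) gives $\chi_M<\sqrt Q/n$. Since $\chi_M\ge4\Omega^2(M-\nu)^2/\nu^2$ when $M>\nu$, we obtain $M-n=O(\sqrt n)$. By (8),

$$\sum_{m\le n}|a_m-\beta|\le(M-n)\chi_M,\qquad \sum_{m>n}a_m\le(M-n)(\beta+\chi_M),$$

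and both bounds are $O(n^{-1/2})$. Equation (9) gives $h(1)=Q^{-1/2}+O(1/n)$, and hence $n\beta=1-Q^{-1/2}+O(n^{-1/2})$. Summing the geometric series for $0\le\theta\le\pi$,

$$h(e^{i\theta})=1-(1-Q^{-1/2})\,\frac{e^{2ik_0y}-1}{2ik_0y}+O(n^{-1/2}).$$

Inserting this in (20), and using $0\le I_\infty-s\le\chi_Ms$, yields (13). This proves (C).

We now examine the snapshots. By (6), up to an error $\eta$,

$$E=\sum_p\sqrt2\,\sin(\pi px/X)\,E_p(y,t),$$

where $E_p$ collects the lasing modes with first index $p$. Consider a term $E_{p_1}E_{p_2}^*E_{p_3}E_{p_4}^*$ of $|E|^4$. It survives the mean over $x$ only if $(p_1\pm p_3)^2=(p_2\pm p_4)^2$ for some choice of signs. Because $(X/W)^2$ is irrational, its time average is $O(\varepsilon+1/T)$ unless $p_1^2+p_3^2=p_2^2+p_4^2$.

Together these conditions force $\{p_1,p_3\}=\{p_2,p_4\}$. Such terms add up to

$$2\Big(\sum_p|E_p|^2\Big)^2-\frac12\sum_p|E_p|^4 .$$

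The last sum is $O(X^{-2/3})$ by (19). The time average of the first term is at least $2I_\infty^2$, up to the errors in (14), by the Cauchy-Schwarz inequality. Subtracting the mean of $\bar I^2$ and using (7) gives (14).

For random seeds, observe that (17) has a unique solution, in which each $c_j(0)$ is multiplied by a factor independent of all the initial phases. These phases therefore remain independent and uniform, while (18) drives $|c_j|^2$ to $I_j$. The limiting snapshot is the sum in (6) with independent uniform phases, and its mean intensity is $\bar I$.

Moreover, $|\varphi_j|\le2$, $\sum I_j\le Q$, and $\max I_j\to0$ as $X\to\infty$. Lindeberg's central limit theorem gives the Gaussian law and completes (D).

We can compare the spatial scale with the measured one. For a flat resonator and wavelength $\lambda$, the paraxial value is $d\gamma_\perp=c\lambda/4\pi$. With $\lambda=10.6\ \mu$m and $\gamma_\perp=3\times10^9$ s$^{-1}$, Eq. (13) gives the roll spacing

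$$\pi/k_0\simeq0.91\,\Omega^{-1/2}\ \text{mm},$$

independently of the pump. The observed 1.8 mm [5] corresponds to $\Omega\simeq0.26$, which lies within the range of detunings of that laser's axial modes.

This checks only the order of magnitude. That laser was pulsed, square and multiaxial, and its mean transverse mode spacing, about $8\times10^6$ s$^{-1}$, was below $\kappa=3.9\times10^7$ s$^{-1}$. It therefore lies outside the regime proved here. We take $\varepsilon\to0$ before enlarging the aperture, and we have no explicit value of $\varepsilon_0$.

As for the mechanism, hole burning fixes the intensity of each mode, and the beats between modes disorder the snapshots. No chaotic dynamics is required. The rolls survive averaging because all modes have a node at the wall.

The node alone, however, does not determine the profile. Isotropic random waves reflected at a wall give Berry's law $1-J_0(2k_0y)$ [22], whose ripples decay as $y^{-1/2}$. In the long laser, gain competition selects a different distribution of directions, and the ripples in (13) decay as $y^{-1}$. Relative to the bulk intensity $Q-1$, their leading coefficient is $2\sqrt Q/(\sqrt Q+1)$. It doubles between threshold and strong pumping, a change that no finite expansion about threshold captures.

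In conclusion, for well separated modes the passage from irregular snapshots to a reproducible, boundary determined average follows from the Maxwell-Bloch equations, as does the equality of time and shot averages. For a long rectangular aperture, Eqs. (8)-(13) give the averaged pattern at every pump level, with no adjustable parameter.

---

[1] B. J. Gluckman, P. Marcq, J. Bridger and J. P. Gollub, Phys. Rev. Lett. **71**, 2034 (1993).

[2] L. Ning, Y. Hu, R. E. Ecke and G. Ahlers, Phys. Rev. Lett. **71**, 2216 (1993).

[3] V. M. Eguíluz, P. Alstrøm, E. Hernández-García and O. Piro, Phys. Rev. E **59**, 2822 (1999).

[4] G. Huyet, M. C. Martinoni, J. R. Tredicce and S. Rica, Phys. Rev. Lett. **75**, 4027 (1995).

[5] F. Encinas-Sanz, I. Leyva and J. M. Guerra, Phys. Rev. Lett. **84**, 883 (2000); arXiv:patt-sol/9911007.

[6] F. Encinas-Sanz, S. Melle and O. G. Calderón, Phys. Rev. Lett. **93**, 213904 (2004).

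[7] E. Cabrera, S. Melle, O. G. Calderón and J. M. Guerra, Opt. Lett. **31**, 1067 (2006).

[8] C. L. Tang, H. Statz and G. deMars, J. Appl. Phys. **34**, 2289 (1963).

[9] H. Fu and H. Haken, Phys. Rev. A **43**, 2446 (1991).

[10] P. Mandel, Eur. Phys. J. D **8**, 431 (2000).

[11] H. E. Türeci, A. D. Stone and B. Collier, Phys. Rev. A **74**, 043822 (2006).

[12] L. Ge, Y. D. Chong and A. D. Stone, Phys. Rev. A **82**, 063824 (2010).

[13] A. Cerjan, Y. D. Chong and A. D. Stone, arXiv:1406.6659.

[14] A. I. Komech and E. A. Kopylova, arXiv:2603.17888.

[15] F. Castella and E. Dumas, arXiv:1007.4342.

[16] Y. Privat and M. Sigalotti, ESAIM Control Optim. Calc. Var. **16**, 794 (2010).

[17] P. Constantin, C. Foias and J. D. Gibbon, Nonlinearity **2**, 241 (1989).

[18] S. B. Hsu, SIAM J. Appl. Math. **34**, 760 (1978).

[19] J. A. Sanders, F. Verhulst and J. Murdock, *Averaging Methods in Nonlinear Dynamical Systems*, 2nd ed. (Springer, 2007), Ch. 5.

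[20] U. Grenander and G. Szegő, *Toeplitz Forms and Their Applications* (University of California Press, 1958).

[21] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. (Wiley, 1971), Chs. XII and XVIII.

[22] M. V. Berry, J. Phys. A **35**, 3025 (2002).
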